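\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cint}{\int_{\T}\frac{d\zeta}{2\pi i\zeta}\,}

\begin{document}

\title[Next-to-diagonal Ising correlations]
{A direct derivation of the next-to-diagonal correlations of the anisotropic square lattice Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007 Witte expressed the next-to-diagonal correlations of the square lattice Ising
model as the Cauchy transform of a bi-orthogonal polynomial on the unit circle. His proof
rests on a bordered Toeplitz determinant found by Au-Yang and Perk. Here we give a short
proof which starts from the Boltzmann weights. The coefficients of the polynomial are
order-disorder correlations, its orthogonality follows from the antisymmetry of certain
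matrices, and the Cauchy kernel comes from reversing a single spin. One argument covers all
temperatures and anisotropies, and it yields the determinants of Onsager and of Au-Yang and
Perk as by-products.
\end{abstract}

\subjclass[2020]{82B20, 42C05, 15B05}
\maketitle

The diagonal correlations of the square lattice Ising model have been known since Onsager
(see \cite{MW}) to be Toeplitz determinants,
\begin{equation}\label{diag}
  \langle\sigma_{0,0}\sigma_{N,N}\rangle=I_N:=\det[a_{i-j}]_{i,j=0}^{N-1}.
\end{equation}
Jimbo and Miwa \cite{JM} recognised $I_N$ as a $\tau$-function of the sixth Painlev\'e
equation, and Forrester and Witte \cite{FW} built a corresponding isomonodromic system out of
bi-orthogonal polynomials and their Cauchy transforms. One step off the diagonal, Au-Yang and
Perk \cite{AYP87,AYP02} found in their study of the $Z$-invariant model that the correlation
is a Toeplitz determinant with one column altered. Witte \cite[Proposition 3]{Wi} then
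identified this bordered determinant with an element $\epsilon^*_{N-1}$ of the isomonodromic
system,
\begin{equation}\label{main}
  \langle\sigma_{0,0}\sigma_{N,N-1}\rangle
  =\frac{\bar C}{2\bar S}\,\frac{I_{N-1}}{\kappa_{N-1}}\,\epsilon^*_{N-1}(-\bar S/S),
  \qquad N\geq1
\end{equation}
(all notation is explained below). The large-$N$ analysis of Basor, Ehrhardt, Gharakhloo, Its
and Li \cite{BEGIL} also takes the bordered determinant as given.

The step from that determinant to \eqref{main} is brief, and nearly all the work lies in
obtaining the determinant. Can one reach \eqref{main} without it? We do so in
Proposition~\ref{P:main}, using two identities for the transfer matrix and a discrete Fourier
transform. We assume no exact result on the model, not even \eqref{diag}, and we need no
$Z$-invariance, elliptic functions, Pfaffians or Wick theorem.

The closest earlier work in method is that of Chelkak \cite[Section 3]{Ch} and of Chelkak,
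Hongler and Mahfouf \cite{CHM}, to whom we owe the idea of reading an orthogonal polynomial
directly from order-disorder correlations. They use real weights and a reflection symmetry of
the model, which the anisotropic model lacks along its diagonals. Our tools are classical: the
spin chain commuting with the transfer matrix \cite{SM,Su}, its linear equations of motion
\cite{LSM,Pf}, and the disorder variables of Kadanoff and Ceva \cite{KC}. Relation
\eqref{local} below is a form of the propagation equation reviewed in \cite[Section 2]{CHM}.
Our contribution is to combine them so that they produce the bi-orthogonal polynomial and its
Cauchy transform at once.

Let the spins $\sigma_{i,j}=\pm1$ have the Boltzmann weight\footnote{The weight displayed in
\cite{Wi} has $K$ and $\bar K$ interchanged, but the formulae there belong to \eqref{model};
see the limiting case at the end of this note. With the other convention the left side of
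\eqref{main} should read $\langle\sigma_{0,0}\sigma_{N-1,N}\rangle$.}
\begin{equation}\label{model}
  \exp\sum_{i,j}\big(K\sigma_{i,j}\sigma_{i+1,j}+\bar K\sigma_{i,j}\sigma_{i,j+1}\big),
  \qquad K,\bar K>0,
\end{equation}
and put
\[
  S=\sinh2K,\quad \bar S=\sinh2\bar K,\quad C=\cosh2K,\quad \bar C=\cosh2\bar K,\quad
  k=S\bar S .
\]
The brackets $\langle\cdot\rangle$ denote the thermodynamic limit with periodic boundary
conditions. We use two general facts about ferromagnets. First, two-point correlations are
strictly positive: by Griffiths' inequality \cite{Gr} they are at least the product of the
hyperbolic tangents of the couplings along a connecting path. Second, they do not depend on
the shape of the tori used in the limit. Indeed every limit point of the measures on growing
tori is a translation-invariant Gibbs state, and all such states are mixtures of the plus and
minus states \cite[Theorem 1]{Ra}, which agree on even functions.

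On the unit circle $\T$ the Ising weight and its Fourier coefficients are
\begin{equation}\label{weight}
  a(\zeta)=\frac{k-\zeta}{|k-\zeta|}=\sqrt{\frac{k-\zeta}{k-\zeta^{-1}}},
  \qquad a_n=\cint\zeta^{-n}a(\zeta).
\end{equation}
The square root extends analytically to $\C\setminus[0,\infty)$ and is positive on the
negative axis. Set $I_0=1$ and $\kappa_n^2=I_n/I_{n+1}$; we shall prove that $I_n>0$. The
reciprocal bi-orthogonal polynomial $\phi^*_n$ is the unique polynomial of degree at most $n$
obeying the orthogonality relations
\begin{equation}\label{orth}
  \cint\zeta^{-m}a(\zeta)\phi^*_n(\zeta)=\frac{\delta_{m,0}}{\kappa_n},\qquad 0\leq m\leq n .
\end{equation}
Its associated function \cite{FW,Wi} is
\begin{equation}\label{eps}
  \epsilon^*_n(z)=\frac1{\kappa_n}-\cint\frac{\zeta+z}{\zeta-z}\,a(\zeta)\phi^*_n(\zeta)
  =2z\cint\frac{a(\zeta)\phi^*_n(\zeta)}{z-\zeta}.
\end{equation}
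This integral jumps across $\T$, so a branch must be specified. As in the critical-point
formulae of \cite{Wi}, we take the branch defined in $|z|>1$ and continue it along the negative
axis. For $|z|>1$, $z\notin[0,\infty)$, Cauchy's theorem lets us write
\[
  \epsilon^*_n(z)=2\cint\frac{z\,a(\zeta)-\zeta\,a(z)}{z-\zeta}\,\phi^*_n(\zeta).
\]
The kernel is now regular at $\zeta=z$, so this formula gives the continuation. Since
$a(-\bar S/S)=C\bar S/(\bar CS)$, it shows that
\begin{equation}\label{epsb}
  \frac{\bar C}{2\bar S}\,\epsilon^*_n(-\bar S/S)=\cint b(\zeta)\phi^*_n(\zeta),
  \qquad b(\zeta):=\frac{\bar C\,a(\zeta)+C\zeta}{\bar S+S\zeta}.
\end{equation}
The pole of $b$ is removable. Thus for all $K,\bar K>0$ both $a$ and $b$ are bounded on $\T$
and continuous except possibly at $\zeta=1$.

We now wrap the lattice on a cylinder by identifying $(i,j)$ with $(i+L,j+L)$, where $L\geq4$
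is even. The transfer matrix between the diagonals $s_j=\sigma_{j,j}$ and
$t_j=\sigma_{j,j+1}$, with $j$ taken modulo $L$, is
\[
  T(s,t)=c\,\exp\sum_{j}\big(\bar Ks_jt_j+Ks_jt_{j-1}\big),
\]
where $c>0$ will be chosen shortly. It acts on functions of $s\in\{\pm1\}^L$, and we write
$(f,g)=\sum_sf(s)g(s)$. Let $Z_j$ be multiplication by $s_j$, let $X_j$ reverse $s_j$, and put
\[
  H=\sum_{j=1}^{L}\big(X_j+kZ_jZ_{j+1}\big).
\]
The matrices $X_j,Z_j$ are real, symmetric and square to $1$. They all commute, except that
$X_jZ_j=-Z_jX_j$.

\begin{proposition}\label{P:flip}
The transfer matrix satisfies $HT=TH$ and
\begin{equation}\label{local}
  \bar S\,X_jTZ_j+S\,TZ_{j-1}=\big(CZ_j+\bar CX_jZ_j\big)T .
\end{equation}
\end{proposition}

\begin{proof}
Reversing $s_j$ or $t_j$ affects two bonds, and $e^{\mp2K}=C\mp S$. Hence
\begin{align*}
  (X_jT)(s,t)&=(\bar C-\bar Ss_jt_j)(C-Ss_jt_{j-1})\,T(s,t),\\
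  (TX_j)(s,t)&=(\bar C-\bar Ss_jt_j)(C-Ss_{j+1}t_j)\,T(s,t).
\end{align*}
Subtract and sum over $j$. The constant and mixed terms cancel, leaving
$k\sum_j(t_{j-1}t_j-s_js_{j+1})T(s,t)$, and this says that $HT=TH$. Multiplying the first line
by $\bar Cs_j+\bar St_j$ and using $\bar C^2-\bar S^2=1$ gives
\[
  (\bar Cs_j+\bar St_j)\,(X_jT)(s,t)=(Cs_j-St_{j-1})\,T(s,t),
\]
which is \eqref{local}.
\end{proof}

The matrix $H+kL$ is symmetric, non-negative and irreducible. By the Perron--Frobenius theorem
the largest eigenvalue $E$ of $H$ is simple and has a positive unit eigenvector $\psi$. This
is also an eigenvector of $T$, of $T^{\mathsf T}$ and of $P=X_1\cdots X_L$, since they commute
with $H$. Thus $P\psi=\psi$, and we can choose $c$ so that $T\psi=T^{\mathsf T}\psi=\psi$. As
$T$ has positive entries, $T^M\to\psi\psi^{\mathsf T}$ when $M\to\infty$. The correlations on
the infinitely long cylinder are therefore
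\begin{equation}\label{cyl}
  \langle\sigma_{N,N}\sigma_{j,j}\rangle_L=(Z_N\psi,Z_j\psi),\qquad
  \langle\sigma_{N,N}\sigma_{0,1}\rangle_L=(Z_N\psi,TZ_0\psi).
\end{equation}

Define the disorder operators by $\mu_0=1$ and $\mu_j=\mu_{j-1}X_j$ for $j\in\Z$. Pairing
$\mu_j$ with the spins at $(j+1,j+1)$, $(j,j)$ and $(j,j+1)$ gives three sequences of vectors,
\[
  u_j=\mu_jZ_{j+1}\psi,\qquad v_j=\mu_jZ_j\psi,\qquad w_j=\mu_jTZ_j\psi .
\]
Each changes sign under $j\mapsto j+L$, because $\mu_{j+L}=\mu_jP$ and $P$ commutes with $T$
and anticommutes with $Z_j$. For $\zeta^L=-1$ we accordingly put
$\hat u(\zeta)=\sum_{j=0}^{L-1}u_j\zeta^j$, and likewise for $v$ and $w$. Replacing $u_j$ by
$u_{j-1}$ multiplies $\hat u$ by $\zeta$. Note that $\zeta\neq\pm1$, so $k-\zeta$ and
$\bar S+S\zeta$ are non-zero.

\begin{proposition}\label{P:fourier}
If $\zeta^L=-1$ then $\hat v(\zeta)=a(\zeta)\hat u(\zeta)$ and
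$\hat w(\zeta)=b(\zeta)\hat u(\zeta)$.
\end{proposition}

\begin{proof}
Let $D_j=\frac12(E-H)+kZ_jZ_{j+1}$, so that $E-2D_j$ is $H$ with the sign of the bond
$(j,j+1)$ reversed. We claim that $D_0$ is positive semi-definite. In the orthogonal basis of
monomials $\prod_{i\in A}s_i$, each $X_i$ is diagonal and each $Z_iZ_{i+1}$ is a permutation
matrix. So if $f$ is real and $f^+$ is obtained by replacing its coefficients in this basis by
their absolute values, then
\[
  \big(f,(E-2D_0)f\big)\leq(f^+,Hf^+)\leq E\,(f,f),
\]
which proves the claim.

Conjugation by $X_j$ reverses the two bonds at $j$. Hence $D_{j-1}X_j=X_jD_j$, and so
$D_0\mu_j=\mu_jD_j$. Also $(E-H)Z_i\psi=(Z_iH-HZ_i)\psi=-2X_iZ_i\psi$. Therefore
\begin{align*}
  D_0u_j&=\mu_j\big(kZ_j-X_{j+1}Z_{j+1}\big)\psi=kv_j-v_{j+1},\\
  D_0v_j&=\mu_j\big(kZ_{j+1}-X_jZ_j\big)\psi=ku_j-u_{j-1},
\end{align*}
that is, $D_0\hat u=(k-\zeta^{-1})\hat v$ and $D_0\hat v=(k-\zeta)\hat u$. It follows that
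$D_0^2\hat v=|k-\zeta|^2\hat v$. Since $D_0+|k-\zeta|$ is invertible, we get
$D_0\hat v=|k-\zeta|\hat v$, and thus $\hat v=a\hat u$.

Finally, apply \eqref{local} to $\psi$ and multiply on the left by $\mu_{j-1}$. This gives
\[
  \bar Sw_j+Sw_{j-1}=Cu_{j-1}+\bar Cv_j ,
\]
whence $(\bar S+S\zeta)\hat w=(C\zeta+\bar Ca)\hat u$.
\end{proof}

The main result is obtained by pairing these two relations with the vector $Z_N\psi$.

\begin{proposition}\label{P:main}
For all $K,\bar K>0$ and $N\geq1$ we have $\langle\sigma_{0,0}\sigma_{N,N}\rangle=I_N>0$ and
\[
  \langle\sigma_{0,0}\sigma_{N,N-1}\rangle
  =\frac{\bar C}{2\bar S}\,\frac{I_{N-1}}{\kappa_{N-1}}\,\epsilon^*_{N-1}(-\bar S/S).
\]
\end{proposition}

\begin{proof}
Take $L>N$. If exactly one of $Z_N$ and $Z_i$ anticommutes with $\mu_j=X_1\cdots X_j$, then
the matrix $Z_N\mu_jZ_i$ is antisymmetric, and so $(Z_N\psi,\mu_jZ_i\psi)=0$. In particular
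\[
  (Z_N\psi,u_j)=0\quad(N\leq j<L),\qquad (Z_N\psi,v_j)=0\quad(1\leq j<N).
\]
By the first of these, $(Z_N\psi,\hat u(\zeta))$ is the value at $\zeta$ of the polynomial
\[
  p_L(\zeta)=\sum_{j=0}^{N-1}(Z_N\psi,u_j)\,\zeta^j .
\]
Its coefficients are inner products of unit vectors, so they lie in $[-1,1]$, and
$p_L(0)=\langle\sigma_{N,N}\sigma_{1,1}\rangle_L$. Proposition~\ref{P:fourier}, Fourier
inversion and \eqref{cyl} now give, for $0\leq m<N$,
\begin{align*}
  \frac1L\sum_{\zeta^L=-1}\zeta^{-m}a(\zeta)p_L(\zeta)
    &=(Z_N\psi,v_m)=\delta_{m,0}\,\langle\sigma_{N,N}\sigma_{0,0}\rangle_L,\\
  \frac1L\sum_{\zeta^L=-1}b(\zeta)p_L(\zeta)
    &=(Z_N\psi,w_0)=\langle\sigma_{N,N}\sigma_{0,1}\rangle_L .
\end{align*}
Let $L\to\infty$ along a subsequence on which $p_L$ tends to a polynomial $p$. The left sides
are Riemann sums. With $G_n=\langle\sigma_{0,0}\sigma_{n,n}\rangle$, translation invariance
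gives $p(0)=G_{N-1}$ and
\begin{align}
  \cint\zeta^{-m}a(\zeta)p(\zeta)&=\delta_{m,0}\,G_N,\qquad 0\leq m<N,\label{system}\\
  \cint b(\zeta)p(\zeta)&=\langle\sigma_{0,0}\sigma_{N,N-1}\rangle .\label{next}
\end{align}

Equations \eqref{system} form a linear system for the coefficients of $p$, with matrix
$[a_{i-j}]_{i,j=0}^{N-1}$. Multiplying by the adjugate matrix gives $I_Np(0)=I_{N-1}G_N$, that
is, $I_NG_{N-1}=I_{N-1}G_N$. This holds for every $N\geq1$. Since $I_0=G_0=1$ and $G_n>0$,
induction gives $I_N=G_N>0$. The system thus has a unique solution, and by \eqref{orth} it is
\[
  p=I_N\kappa_{N-1}\phi^*_{N-1}=\frac{I_{N-1}}{\kappa_{N-1}}\,\phi^*_{N-1}.
\]
Substituting this into \eqref{next} and using \eqref{epsb} completes the proof.
\end{proof}

The bordered determinant, which was the starting point in \cite{Wi}, now follows as a
consequence.

\begin{corollary}[Au-Yang and Perk \cite{AYP87,AYP02}]
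Let $b_n=\cint\zeta^nb(\zeta)$. For $N\geq1$,
\[
  \langle\sigma_{0,0}\sigma_{N,N-1}\rangle
  =\det\begin{pmatrix}
     a_0&\cdots&a_{-N+2}&b_{N-1}\\
     a_1&\cdots&a_{-N+3}&b_{N-2}\\
     \vdots&&\vdots&\vdots\\
     a_{N-1}&\cdots&a_1&b_0
  \end{pmatrix}.
\]
\end{corollary}

\begin{proof}
By \eqref{system} and $G_N=I_N$, the coefficients of $p$ are the cofactors of the top row of
$[a_{i-j}]$. So \eqref{next} is the determinant of this matrix with its top row replaced by
$(b_0,\dots,b_{N-1})$. Reflect in the anti-diagonal.
\end{proof}

When $\bar S>S$ the term $C\zeta$ in $b$ does not contribute to $b_n$ for $n\geq0$, and we
recover the border as printed in \cite{Wi}. With that term retained, as in \cite{BEGIL}, the
formula holds for every anisotropy.

We end with two limiting cases, which serve as checks. As $\bar K\to0$ the lattice splits into
chains with coupling $K$, and $a(\zeta)\to-\zeta$. Then $b(\zeta)\to(C-1)/S$, and
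Proposition~\ref{P:main} gives $\langle\sigma_{0,0}\sigma_{1,0}\rangle\to\tanh K$, as it must.
This confirms the orientation chosen in \eqref{model}. It also shows that the branch matters:
the integral \eqref{eps}, evaluated at the interior point $-\bar S/S$ without continuation,
would give the negative limit $-1/S$. At the isotropic critical point $S=\bar S=1$ we have
$a_n=2/(\pi(1-2n))$, so for $N=2$ the polynomial is $p(\zeta)=\frac2\pi(1+\zeta)$. Then
$bp=\frac{2\sqrt2}{\pi}(a+\zeta)$, and \eqref{next} returns the known value
$\langle\sigma_{0,0}\sigma_{2,1}\rangle=4\sqrt2/\pi^2$.

\end{document}
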